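\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE\bf The non-relativistic limit of the string effective action at fixed $\alpha'$: four-derivative terms and finiteness to all orders\par}
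\vskip 1cm
{\bf Abstract}
\end{center}

We take the non-relativistic (NR) limit of the higher-derivative NS-NS action without rescaling $\alpha'$. At first order we give an explicit correction to the string Newton-Cartan expansion which cancels all the divergences of the heterotic and bosonic actions, with no constraint on the torsion. The resulting action retains the Riemann-squared coupling, and we obtain its Green-Schwarz transformations under rotations and boosts. We then prove that the divergences can be removed by local field redefinitions at every order in $\alpha'$, for any tree-level action that is invariant under corrected Buscher rules on a circle. The proof needs no isometry of the background and no higher-derivative double field theory. We also show that, with $\alpha' c^2$ held fixed, the four-derivative terms in the limit of the Bergshoeff-de Roo action are proportional to the two-derivative field equations.

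\newpage
\tableofcontents

\section{Introduction}

Non-relativistic (NR) string theory \cite{GO} has a finite string tension, so its target-space dynamics should contain an infinite series of $\alpha'$-corrections. The leading term of this series is well understood. One identifies the relativistic NS-NS fields $\hat g,\hat B,\hat\phi$ with
\begin{align}
g_{\mu\nu}&=-c^2(\tau^+_\mu\tau^-_\nu+\tau^-_\mu\tau^+_\nu)+h_{\mu\nu}\,,\nonumber\\
B_{\mu\nu}&=c^2(\tau^+_\mu\tau^-_\nu-\tau^-_\mu\tau^+_\nu)+b_{\mu\nu}\,,\label{NR}\\
\phi&=\ln c+\varphi\,,\nonumber
\end{align}
and the two-derivative action has a finite limit as $c\to\infty$ \cite{NSNS}. Here $\mu=0,\dots,D-1$, $h_{\mu\nu}=e^i_\mu e^i_\nu$ with $D-2$ transverse indices $i$, and we denote by $(\tau_+,\tau_-,e_i)$ the frame dual to $(\tau^+,\tau^-,e^i)$. We will often use
\begin{equation}
E_{\mu\nu}=g_{\mu\nu}+B_{\mu\nu}=-2c^2\tau^-_\mu\tau^+_\nu+h_{\mu\nu}+b_{\mu\nu}\,,\qquad e^{-2d}=\sqrt{-g}\,e^{-2\phi}\,,
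\label{Ed}
\end{equation}
where $d$ does not depend on $c$.

The four-derivative actions of Metsaev and Tseytlin \cite{MT} and of Bergshoeff and de Roo \cite{BdR} diverge under (\ref{NR}), and they have been studied with the rescaling $\alpha'=\alpha'_{NR}/c^2$ \cite{Trivial,Lescano,Curv}. In particular, Lescano \cite{Lescano} applied the Bergshoeff-de Roo identification to the two known NR limits of the heterotic gauge sector. For the limit of \cite{LO} he obtained a four-derivative Lagrangian with an $SO(8)$ Green-Schwarz (GS) mechanism, but without a Riemann-squared term. For the limit of Bergshoeff and Romano \cite{BR} he treated the case in which the leading component $v_-$ of the gauge field vanishes. The general case and the bosonic string were left open. The Metsaev-Tseytlin action was later found to diverge even after the rescaling, and it was suggested that field redefinitions might absorb the divergence \cite{Curv}.

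A second line of work explains the two-derivative cancellation. The generalized metric of double field theory (DFT) \cite{HHZ} stays finite under (\ref{NR}) and becomes non-Riemannian \cite{NRDFT}. Kupka and Smith \cite{KS} have recently used generalized geometry to make the limit of ${\cal N}=1$ supergravity, with its vector multiplets, manifestly finite. One can argue in the same way for any correction that has been written as a background independent DFT action. Such actions are known at first order \cite{MN,BFMN}, for the series generated by the generalized Bergshoeff-de Roo identification \cite{gBdR}, and, very recently, for the $\alpha'^3\zeta(3)$ terms \cite{HMP}. The last case required a very large computation and follows earlier no-go results \cite{nogo}. We know of no such formulation for the complete tree-level action.

In this paper we keep $\alpha'$ fixed and obtain two results. The first is the complete NR four-derivative action in the gravitational sector of the heterotic and bosonic strings, in closed form. The second and main result is that T-duality on a circle implies a finite NR limit at \emph{all} orders in $\alpha'$. It covers, for instance, the $\zeta(5)$ couplings and their successors, without requiring their explicit form. The idea is to add a spectator circle. In suitable variables the divergences of the action and those of its T-dual are then poles on two different hypersurfaces. We show that the action can be made exactly self-dual without introducing poles on the second hypersurface, and it then has no poles at all.

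Section 2 reviews the relativistic input. In section 3 we construct the four-derivative action and its GS transformations. The all-order theorem is stated in section 4, the properties of the two-derivative equations that it needs are derived in section 5, and the proof is completed in section 6. In section 7 we return to the rescaled limit and to the Metsaev-Tseytlin action, and we conclude in section 8.

\section{Review: The Bergshoeff-de Roo action and the corrected Buscher rules}

\subsection{The four-derivative action}

Given a metric, a three-form $H_{\mu\nu\rho}=3\partial_{[\mu}B_{\nu\rho]}$ and an orthonormal frame $v_a$, we define
\begin{equation}
g(\nabla^\pm_XY,Z)=g(\nabla_XY,Z)\pm\tfrac12H(X,Y,Z)\,,\qquad \Theta^\pm_{\mu\,ab}=g(v_a,\nabla^\pm_\mu v_b)\,.
\end{equation}
We treat $\Theta^\pm_\mu$ as matrices, with the invariant product $\ip XY=X_{ab}Y^{ab}$. Their curvatures and Chern-Simons forms are
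\begin{equation}
R^\pm_{\mu\nu}=2\partial_{[\mu}\Theta^\pm_{\nu]}+[\Theta^\pm_\mu,\Theta^\pm_\nu]\,,\qquad
C^\pm_{\mu\nu\rho}=\ip{\Theta^\pm_{[\mu}}{\partial_\nu\Theta^\pm_{\rho]}}+\tfrac13\ip{\Theta^\pm_{[\mu}}{[\Theta^\pm_\nu,\Theta^\pm_{\rho]}]}\,.
\end{equation}
To first order in $\alpha'$ the action is the following functional of the hatted fields \cite{BdR,MN},
\begin{align}
S&=S_0+\sum_\pm\frac{a_\pm}{4}\int e^{-2\hat d}\Big(\tfrac12\ip{\hat R^\pm_{\mu\nu}}{\hat R^{\pm\mu\nu}}\pm\hat H^{\mu\nu\rho}\hat C^\pm_{\mu\nu\rho}\Big)\,,\label{BdR}\\
S_0&=\int e^{-2\hat d}\Big(\hat R+4(\partial\hat\phi)^2-\tfrac1{12}\hat H^2\Big)\,.
\end{align}
In the normalization of \cite{Lescano} the heterotic string has $(a_-,a_+)=(\alpha',0)$, and the bosonic string has $a_-=a_+=\alpha'$. Both are related to the Metsaev-Tseytlin form by local field redefinitions \cite{MN}.

\subsection{T-duality on a circle}
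\label{Sec:hyp}

The tree-level NS-NS action is a formal series $S=\sum_n\alpha'^nS_n$. Each $S_n$ is the integral of $e^{-2d}$ times a polynomial, with $2n+2$ derivatives, in the metric, its inverse, $H$, $\partial\phi$ and their derivatives. The same expression makes sense in any dimension (we omit the central charge term), and it is invariant under diffeomorphisms and $B$-field gauge transformations. For the heterotic string we write the Chern-Simons form with the Christoffel connection, so that the GS transformation accompanies diffeomorphisms and no frame is needed.

Consider this action in $D+1$ dimensions, with coordinates $x^M=(x^\mu,y)$ and fields $E_{MN}=G_{MN}+B_{MN}$ and $d$ that do not depend on $y$. The Buscher map $T$ leaves $d$ fixed and sends $E$ to $\pi_y(E)$, where for $M,N\neq y$
\begin{equation}
\begin{aligned}
\pi_y(E)_{yy}&=\frac1{E_{yy}}\,,& \pi_y(E)_{yN}&=\frac{E_{yN}}{E_{yy}}\,,\\
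\pi_y(E)_{My}&=-\frac{E_{My}}{E_{yy}}\,,& \pi_y(E)_{MN}&=E_{MN}-\frac{E_{My}E_{yN}}{E_{yy}}\,.
\end{aligned}
\label{pivot}
\end{equation}
It is a symmetry of $S_0$. We call a configuration a \emph{product} if $E_{yy}=1$ and $E_{\mu y}=E_{y\mu}=0$. On products $S$ reduces to the $D$-dimensional action and $T$ acts trivially. Our input at higher orders is the usual statement of T-duality:
\begin{itemize}
\item[(T1)] $S$ is invariant under a map $\hat T=T\circ(1+O(\alpha'))$ which commutes with the reflection $\rho:y\to-y$. Its corrections are polynomials in $E_{MN}$, $G^{MN}$, $1/G_{yy}$ and the derivatives of $E$ and $d$, with $2n$ derivatives at order $\alpha'^n$.
\item[(T2)] A spectator circle decouples. The product built from a $D$-dimensional solution is a solution, and $\hat T$ maps it to a product.
\end{itemize}
Solutions are understood as formal power series in $\alpha'$ and in the coordinates around a point.

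T-duality holds to all orders by the arguments of \cite{Sen}, and corrected Buscher rules have been constructed explicitly at first order \cite{KM} and through $\alpha'^3$ \cite{Garousi}. Property (T2) is the decoupling of a free worldsheet boson. We take (T1) and (T2) as hypotheses, and it is enough that they hold in one covariant scheme. Section 3 does not use them.

\section{The non-relativistic four-derivative action at fixed $\alpha'$}

\subsection{Finite components of the torsionful connections}

We introduce two frames for the metric $g$ of (\ref{NR}), together with two sets of one-forms,
\begin{equation}
\begin{aligned}
(v_+,v_-,v_i)&=(\tau_+,\,c^{-2}\tau_-,\,e_i)\,,&\qquad(\xi_+,\xi_-,\xi_i)&=(0,\,-2\tau^+,\,e^i)\,,\\
(\bar v_+,\bar v_-,\bar v_i)&=(c^{-2}\tau_+,\,\tau_-,\,e_i)\,,&(\bar\xi_+,\bar\xi_-,\bar\xi_i)&=(2\tau^-,\,0,\,-e^i)\,.
\end{aligned}
\label{frames}
\end{equation}
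The indices $a$ of the first line and $\bar a$ of the second are raised with $\eta_{+-}=-1$, $\eta_{ij}=\delta_{ij}$. The two frames differ by a constant boost, so either can be used in (\ref{BdR}). Writing $B=B_0+b$ and $v^\flat=g(v,\cdot)$, one finds
\begin{equation}
\xi_a=v_a^\flat+\iota_{v_a}B_0\,,\qquad\bar\xi_{\bar a}=-\bar v_{\bar a}^\flat+\iota_{\bar v_{\bar a}}B_0\,.
\label{xi}
\end{equation}
At $c=\infty$ these pairs are, up to normalization and the twist by $b$, the generalized frames of \cite{KS}. For indices $A,B,C$ of either type we define
\begin{equation}
\Phi_{ABC}=\dd b(v_A,v_B,v_C)-\dd\xi_A(v_B,v_C)-\dd\xi_B(v_C,v_A)-\dd\xi_C(v_A,v_B)\,,
\label{flux}
\end{equation}
where $(\dd\xi)_{\mu\nu}=2\partial_{[\mu}\xi_{\nu]}$. These fluxes are polynomials in $c^{-2}$.

Let $X,Y,Z$ be any of the vectors in (\ref{frames}). Their products under $g$ and $B_0$ are constant, so the Koszul formula and the definition of $H$ give
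\begin{align}
2g(\nabla_XY,Z)&=\dd X^\flat(Y,Z)-\dd Y^\flat(Z,X)-\dd Z^\flat(X,Y)\,,\\
H(X,Y,Z)&=\dd b(X,Y,Z)-\big[\dd(\iota_XB_0)(Y,Z)+\text{cyclic}\big]\,.
\end{align}
Combining them with (\ref{xi}) we obtain
\begin{equation}
\begin{gathered}
g(\nabla^+_{\bar v_{\bar a}}v_b,v_c)=\tfrac12\Phi_{\bar abc}\,,\qquad
g(\nabla^-_{v_a}\bar v_{\bar b},\bar v_{\bar c})=-\tfrac12\Phi_{a\bar b\bar c}\,,\\
6\,g(\nabla_{v_{[a}}v_b,v_{c]})+H_{abc}=\Phi_{abc}\,.
\end{gathered}
\label{conn}
\end{equation}
We therefore compute $\Theta^-$ in the barred frame and $\Theta^+$ in the unbarred one. The matrices $A_a=\Theta^-(v_a)$ and $\bar A_{\bar a}=\Theta^+(\bar v_{\bar a})$ are then finite,
\begin{equation}
(A_a)_{\bar b\bar c}=\tfrac12\Phi_{a\bar b\bar c}\,,\qquad(\bar A_{\bar a})_{bc}=-\tfrac12\Phi_{\bar abc}\,,
\label{ident}
\end{equation}
and the connections are
\begin{equation}
\begin{aligned}
\Theta^-&=c^2\tau^-A_-+\theta^-\,,&\qquad\theta^-&=\tau^+A_++e^iA_i\,,\\
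\Theta^+&=c^2\tau^+\bar A_++\theta^+\,,&\theta^+&=\tau^-\bar A_-+e^i\bar A_i\,.
\end{aligned}
\label{Theta}
\end{equation}
The first line is the Bergshoeff-Romano expansion of a gauge field. Its leading coefficient, the one set to zero in \cite{Lescano}, is fixed by the geometry. At $c=\infty$ it contains the intrinsic torsion, $(A_-)_{ij}=\dd\tau^+(e_i,e_j)$.

\subsection{The finite action}

We correct the NR expansion as follows,
\begin{equation}
\hat g_{\mu\nu}=g_{\mu\nu}+\frac{a_-}4\ip{\Theta^-_\mu}{\Theta^-_\nu}+\frac{a_+}4\ip{\Theta^+_\mu}{\Theta^+_\nu}\,,\qquad\hat B=B\,,\qquad\hat d=d\,.
\label{redef}
\end{equation}
This is the redefinition that relates supergravity to DFT variables in \cite{MN}. By (\ref{Theta}) it contains terms of order $\alpha'c^4$ and $\alpha'c^2$. At fixed $d$ and $B$,
\begin{equation}
\delta S_0=-\int e^{-2d}\,\cG^{\mu\nu}\delta g_{\mu\nu}\,,\qquad
\cG_{\mu\nu}=R_{\mu\nu}+2\nabla_\mu\nabla_\nu\phi-\tfrac14H_{\mu\rho\sigma}H_\nu{}^{\rho\sigma}\,.
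\end{equation}
With $A_\mu=\Theta^-_\mu$, the coefficient of $a_-/4$ in the action becomes
\begin{equation}
\int e^{-2d}\Big(\tfrac12\ip{R^-_{\mu\nu}}{R^{-\mu\nu}}-H^{\mu\nu\rho}C^-_{\mu\nu\rho}-\cG^{\mu\nu}\ip{A_\mu}{A_\nu}\Big)\,.
\label{sum}
\end{equation}

We expand (\ref{sum}) in powers of $A$, with $\nabla$ acting only on the form index. Let ${\rm div}A=e^{2d}\partial_\mu(e^{-2d}v_a^\mu A^a)$. Two integrations by parts give
\begin{equation}
\int e^{-2d}\ip{\nabla_\mu A_\nu}{\nabla^\nu A^\mu}=\int e^{-2d}\Big(\ip{{\rm div}A}{{\rm div}A}-(R^{\mu\nu}+2\nabla^\mu\nabla^\nu\phi)\ip{A_\mu}{A_\nu}\Big)\,.
\end{equation}
Hence the Ricci tensor and $\nabla\nabla\phi$ cancel from the quadratic terms. What remains of them is $-\ip{{\rm div}A}{{\rm div}A}$ plus the square of $\nabla^+_\mu A_\nu=\nabla_\mu A_\nu-\frac12H_{\mu\nu\rho}A^\rho$. By (\ref{conn}), this tensor has the finite components
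\begin{equation}
D_{\bar a}A_b=\bar v_{\bar a}(A_b)-\tfrac12\Phi_{\bar ab}{}^cA_c\,.
\end{equation}
The cubic terms are $2\ip{\nabla_\mu A_\nu}{[A^\mu,A^\nu]}-\frac13H^{\mu\nu\rho}\ip{A_\mu}{[A_\nu,A_\rho]}$. In the frame $v_a$ they involve only the totally antisymmetric part of the spin connection, which combines with $H$ as in the last relation of (\ref{conn}). Thus (\ref{sum}) equals $\int e^{-2d}L^-$, with
\begin{equation}
\begin{aligned}
L^-={}&\ip{D_{\bar a}A_b}{D^{\bar a}A^b}-\ip{{\rm div}A}{{\rm div}A}+2\ip{v_a(A_b)}{[A^a,A^b]}\\
&-\tfrac13\Phi_{abc}\ip{A^a}{[A^b,A^c]}+\tfrac12\ip{[A_a,A_b]}{[A^a,A^b]}\,.
\end{aligned}
\label{Lminus}
\end{equation}
The $a_+$ terms follow by $B\to-B$. They give $L^+$, which is (\ref{Lminus}) with barred and unbarred objects exchanged and $\Phi\to-\Phi$. These expressions are a compact form of the first-order flux action of \cite{MN,BFMN}.

No positive power of $c$ is left, and we conclude that
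\begin{equation}
\lim_{c\to\infty}S=S_0^{NR}+\frac14\int e^{-2d}\big(a_-L^-+a_+L^+\big)\Big|_{c^{-2}=0}
\label{SNR}
\end{equation}
to first order in $\alpha'$, where $S_0^{NR}$ is the action of \cite{NSNS}. Equations (\ref{frames}), (\ref{flux}) and (\ref{ident}) express the result in terms of $\tau^\pm,e^i,b$ and $\varphi$, for arbitrary torsion. When $\tau^\pm=\dd x^\pm$ and the other fields live on the transverse space, (\ref{SNR}) is the action (\ref{BdR}) of that space in the variables (\ref{redef}). The Riemann-squared coupling therefore survives the limit.

\subsection{Green-Schwarz transformations for rotations and boosts}

Under a local Lorentz transformation the frames rotate as $\delta v_b=v_a\lambda^a{}_b$ and $\delta\bar v_{\bar b}=\bar v_{\bar a}\bar\lambda^{\bar a}{}_{\bar b}$. For $SO(D-2)\times SO(1,1)$ we have $\lambda=\bar\lambda$. For a Galilean boost $\delta\tau_\pm=-\ell^i_\pm e_i$ we have $\lambda_{i+}=-\ell^i_+$ and $\bar\lambda_{i-}=-\ell^i_-$, while $\lambda_{i-}$ and $\bar\lambda_{i+}$ are $O(c^{-2})$. All the parameters are finite.

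The action (\ref{BdR}) is invariant if $\delta\hat g=0$ and
\begin{equation}
\delta\hat B_{\mu\nu}=\frac{a_-}2\ip{\partial_{[\mu}\bar\lambda}{\Theta^-_{\nu]}}-\frac{a_+}2\ip{\partial_{[\mu}\lambda}{\Theta^+_{\nu]}}\,.
\end{equation}
By (\ref{redef}) this means
\begin{equation}
\delta E_{\mu\nu}=-\frac{a_-}2\ip{\Theta^-_\mu}{\partial_\nu\bar\lambda}-\frac{a_+}2\ip{\partial_\mu\lambda}{\Theta^+_\nu}\,.
\end{equation}
Comparing (\ref{Ed}) with (\ref{Theta}), we read off the corrections to the usual Newton-Cartan rules,
\begin{equation}
\begin{gathered}
\delta^{(1)}\tau^+_\mu=\frac{a_-}4\ip{A_-}{\partial_\mu\bar\lambda}\,,\qquad
\delta^{(1)}\tau^-_\mu=\frac{a_+}4\ip{\bar A_+}{\partial_\mu\lambda}\,,\qquad\delta^{(1)}d=0\,,\\
\delta^{(1)}(h+b)_{\mu\nu}=-\frac{a_-}2\ip{\theta^-_\mu}{\partial_\nu\bar\lambda}-\frac{a_+}2\ip{\partial_\mu\lambda}{\theta^+_\nu}\,.
\end{gathered}
\label{GS}
\end{equation}
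The second line is understood up to terms $\tau^-_\mu X_\nu+Y_\mu\tau^+_\nu$. These are compensated by $O(c^{-2})$ shifts of $\tau^\pm$, and they allow us to keep $h$ of rank $D-2$.

The action is invariant for every $c$, and both the action and the transformations have limits. Hence (\ref{SNR}) is invariant, to first order in $\alpha'$, under rotations, $SO(1,1)$ and boosts. Its invariance under diffeomorphisms and $b$-field gauge transformations is manifest. On the transverse backgrounds mentioned above, the variation of $b$ is the ordinary GS transformation of the transverse space.

\section{The non-relativistic limit to all orders in $\alpha'$}

\subsection{Regular variables and statement of the result}

Near any point we can choose a coordinate $z$ with $\tau^+_z\tau^-_z\neq0$. We define
\begin{equation}
K=\pi_z(E)\,,\qquad u=K_{zz}=\frac1{E_{zz}}\,,\qquad\gamma_{\mu\nu}=K_{(\mu\nu)}\,,
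\end{equation}
with $\pi_z$ as in (\ref{pivot}). This is only a change of variables, of the kind familiar from \cite{NRDFT}, and the fields may depend on $z$. The map $\pi_z$ exchanges $V^z$ and $\xi_z$ in the linear relation $\xi_\nu=V^\mu E_{\mu\nu}$. It is therefore an involution, and the maps for different coordinates commute. One also has $\det\gamma=u^2\det g$.

The $c^2$ term in (\ref{Ed}) has rank one, so $K$ is analytic in $c^{-2}$ at $c=\infty$. Moreover $\det\gamma$ has a nonzero limit, and
\begin{equation}
1/u=-2c^2\tau^-_z\tau^+_z+h_{zz}\,.
\end{equation}
The NR limit is thus the limit $u\to0$, and divergences are poles in $u$.

Let $\cA$ be the ring of polynomials in $K$, $1/\det\gamma$ and the derivatives of the fields $\Psi^I=(K,d)$. We call a functional \emph{regular} if it can be written as $\int e^{-2d}L$ with $L\in\cA$. The generalized metric of $E$ is that of $K$ with two rows and columns exchanged, so its entries lie in $\cA$. Since $S_0$ and its gauge transformations are polynomial in the generalized metric \cite{HHZ}, they are regular. The Lagrangians of the $S_n$ lie in $\cA[1/u]$.

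\begin{theorem}
Let $D\geq6$, and let $S$ be an action as in section \ref{Sec:hyp} which satisfies (T1) and (T2). There is a redefinition of the $D$-dimensional fields,
\begin{equation}
F(\Psi)=\Psi+\sum_{n\geq1}\alpha'^nF_n(\Psi)\,,\qquad F_n^I\in\cA[1/u]\,,
\end{equation}
such that $S\circ F$ is regular at every order in $\alpha'$. Moreover, $S\circ F$ is invariant under a deformation of the diffeomorphisms and $B$-field gauge transformations whose coefficients lie in $\cA$.
\end{theorem}

Evaluating $F$ on (\ref{NR}) gives a corrected NR expansion, with finitely many positive powers of $c$ at each order in $\alpha'$. With this expansion the action has a finite limit at fixed $\alpha'$, order by order. So do all the field equations of $S\circ F$. They include the equation for $u$, which corrects the Poisson equation of \cite{NSNS}.

\subsection{The spectator circle}

We now add the circle of section \ref{Sec:hyp} and define $K=\pi_z(E)$ in $D+1$ dimensions. Let
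\begin{equation}
w=K_{yy}\,,\qquad p=K_{zy}\,,\qquad q=K_{yz}\,,
\end{equation}
and include $1/w$ in $\cA$. Products are given by $w=1$ and $K_{\mu y}=K_{y\mu}=0$. Since $\pi_y$ and $\pi_z$ commute, $T$ acts as $K\to\pi_y(K)$. This is an automorphism of $\cA$, and it sends $u$ to
\begin{equation}
\tilde u=u-\frac{pq}{w}\,.
\label{utilde}
\end{equation}
We set
\begin{equation}
\cA_1=\cA[1/u]\,,\qquad\cA_2=\cA[1/\tilde u]\,,\qquad\cA_{12}=\cA[1/(u\tilde u)]\,.
\end{equation}
The action has coefficients in $\cA_1$, and $S\circ T$ has coefficients in $\cA_2$. Because $G_{yy}=w\tilde u/u$, the corrections in $\hat T$ lie in $\cA_{12}$. Since $u$ and $\tilde u$ have no common factor, $\cA_1\cap\cA_2=\cA$.

A constant shift of $d$ shows that any of our functionals $W=\int e^{-2d}L$ obeys the well-known identity
\begin{equation}
W=-\frac12\int\frac{\delta W}{\delta d}\,.
\label{dil}
\end{equation}
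Suppose that $L\in\cA_1$ and that $W$ is invariant under the uncorrected map $T$. Then $e^{2d}\delta W/\delta d$ lies in $\cA_1\cap\cA_2$, and $W$ is regular. It is therefore enough to remove the corrections to $\hat T$ by a redefinition which has poles only in $u$. To do so we must split each correction into a part in $\cA_1$ and a part in $\cA_2$, as in the Cousin problem of complex analysis. A general element of $\cA_{12}$ does not split. The next section shows that the corrections do, up to symmetries of the action.

\section{Singular symmetries of the two-derivative action}

We write $\cE_I=\delta S_0/\delta\Psi^I$, $\cL$ for the self-adjoint linearization of $\cE$, and $\cR$ for the generator of gauge transformations. As in \cite{BBH}, the fields and their derivatives are treated as independent variables. The commutative algebra that we use can be found in \cite{Eisenbud}.

\subsection{The kinetic operator}

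For $M\neq z$ let
\begin{equation}
v_M=\partial_M+K_{Mz}\partial_z\,,\quad v_z=u\,\partial_z\,,\qquad
\bar v_M=\partial_M-K_{zM}\partial_z\,,\quad\bar v_z=-u\,\partial_z\,.
\end{equation}
From (\ref{pivot}) one finds $\delta K_{MN}=\delta E(v_M,\bar v_N)$ and $G(v_M,v_N)=G(\bar v_M,\bar v_N)=\gamma_{MN}$. For a momentum with $k_y=0$ we put $\kappa_M=k(v_M)$ and $\bar\kappa_M=k(\bar v_M)$, and we contract indices with $\gamma$. Then
\begin{equation}
\kappa\cdot\kappa=\bar\kappa\cdot\bar\kappa=G^{\mu\nu}k_\mu k_\nu\equiv k^2\,.
\end{equation}
At every $K$, including $u=0$, the $D-1$ components $\kappa_M$ with $M\neq y,z$ are independent linear forms in $k$. The same is true for $\bar\kappa$.

Let $\sigma(k)$ be the symbol of $\cL$, that is, its two-derivative part with $\partial\to k$. Up to invertible factors, the equations $\sigma(k)(e,\chi)=0$ for $e=\delta K$ and $\chi=\delta d$ are
\begin{equation}
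\begin{aligned}
k^2e_{MN}-\kappa_M\kappa^Pe_{PN}-e_{MP}\bar\kappa^P\bar\kappa_N-4\kappa_M\bar\kappa_N\chi&=0\,,\\
\kappa^Me_{MN}\bar\kappa^N+4k^2\chi&=0\,.
\end{aligned}
\label{symbol}
\end{equation}
The symbol of $\cR$ is
\begin{equation}
e_{MN}=\kappa_M\bar\lambda_N+\lambda_M\bar\kappa_N\,,\qquad\chi=-\tfrac14(\kappa\cdot\lambda+\bar\kappa\cdot\bar\lambda)\,.
\label{gauge}
\end{equation}
Here $\lambda=K\xi'-\Lambda'$ and $\bar\lambda=K^T\xi'+\Lambda'$, where $(\xi',\Lambda')$ are the diffeomorphism and one-form parameters after the exchange $\xi^z\leftrightarrow-\Lambda_z$. This relation is invertible because $\gamma$ is. For $u\neq0$, (\ref{symbol}) and (\ref{gauge}) are the standard linearized formulas written in the frames $v,\bar v$. They hold at $u=0$ by continuity.

\begin{lemma}
\label{L1}
Let $K$ and $k$ take values in a smooth integral algebra $Q$ over a field, with $\gamma$ invertible. Assume that $k^2\neq0$ and that the ideals $(\kappa)$ and $(\bar\kappa)$ have codimension at least two. Let $U$ be the $Q$-module of matrices $e$ modulo those of the form (\ref{gauge}).

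(a) A solution of (\ref{symbol}) defines a torsion element of $U$. If this element vanishes, the solution is of the form (\ref{gauge}).

(b) Every nonzero associated prime of $U$ has codimension two and contains $(\kappa)$ or $(\bar\kappa)$.
\end{lemma}

\begin{proof}
The first equation in (\ref{symbol}) says that $k^2e=0$ in $U$. If $e$ is of the form (\ref{gauge}), the second equation fixes $\chi$. This proves (a).

The parameters that give $e=0$ are $(\lambda,\bar\lambda)=f(\kappa,-\bar\kappa)$, with $f$ in the fraction field. The poles of $f$ lie in the locus $\kappa=0$, which has codimension at least two, so $f\in Q$. Thus $U$ has a free resolution of length two. By the Auslander-Buchsbaum formula its associated primes have codimension at most two. At a prime containing neither $(\kappa)$ nor $(\bar\kappa)$, both vectors can be completed to bases and $U$ is free. This proves (b).
\end{proof}

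As a first application we fix a real or complex value of $K$, and take for $Q$ the polynomials in $k$, or the polynomials on a hyperplane $t\cdot k=0$. Both ideals have codimension at least $D-2\geq3$. Also $k^2\neq0$, because $\kappa$ sweeps out a subspace of dimension at least $D-2>(D+1)/2$, which cannot be null. So $U$ has no torsion, and
\begin{equation}
\text{every polynomial solution of (\ref{symbol}) is of the form (\ref{gauge}).}
\label{exact}
\end{equation}

Let $\cM=\bigoplus_m\cM_m$ be the cokernel of $\sigma(k)$ on polynomials, graded by degree. Suppose that $(t\cdot k)f=\sigma\psi$ for a vector $t\neq0$. On the hyperplane $\psi$ solves (\ref{symbol}), so $\psi$ is a gauge mode plus $(t\cdot k)\psi'$, and then $f=\sigma\psi'$. Therefore
\begin{equation}
\text{multiplication by $t\cdot k$ is injective on $\cM$.}
\label{inj}
\end{equation}

\subsection{On-shell functions}

Let $\cI\subset\cA$ be the ideal generated by $e^{2d}\cE_I$ and all their derivatives. We write $\approx$ for equality modulo $\cI$. We set $\cB=\cA/\cI$, and define $\cB_1$, $\cB_2$ and $\cB_{12}$ by inverting $u$ and $\tilde u$ as before. The next lemma says that the equations do not degenerate at $u=0$.

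\begin{lemma}
\label{L2}
(a) $\cB$ is obtained from the functions of $K,\partial K,\partial d$ by a tower of affine bundles, one for each derivative order $m\geq2$. The linear functions on the $m$-th fiber form the space $\cM_m$.

(b) Every identity $Y\cE=0$, with $Y$ a differential operator, is a combination of derivatives of the Noether identities $\cR^\dagger\cE=0$ and of trivial identities, which are antisymmetric in two differentiated field equations.
\end{lemma}

\begin{proof}
The derivatives of order $m-2$ of $e^{2d}\cE_I$ are affine-linear in the $m$-th derivatives of the fields, with coefficients that depend only on $K$. A combination of them is described by a polynomial $\psi^I(k)$ of degree $m-2$. Since $\sigma$ is symmetric, its terms of order $m$ are $\sigma(k)\psi$.

By (\ref{exact}), at every $K$ the kernel of $\sigma$ in this degree is the image of the symbol of $\cR$. The ranks of these two maps thus have a constant sum. Neither can increase at special values of $K$, so both are constant.

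Locally in $K$, the equations of order $m$ therefore split into two sets. Those of the first set can be solved for some of the $m$-th derivatives, and can replace them as independent variables. Those of the second set are expressed by the Noether identities through equations of lower order. Induction on $m$ gives (a). After the second set is eliminated, an identity is a linear relation among independent variables, and such a relation is antisymmetric. This gives (b), which can be checked locally in $K$.
\end{proof}

In particular $\cB$ is a union of smooth integral algebras, fibered over the space of $K$. The locus $u=\tilde u=0$ has codimension two, so
\begin{equation}
\cB_1\cap\cB_2=\cB\,.
\label{Hartogs}
\end{equation}
The lemma remains true after inverting $u$ or $\tilde u$. It also holds, with the same proof, in $D$ dimensions without the circle.

Two standard consequences will be used for $u\neq0$. First, every identity of $S_0$ extends to an identity of $S$, since the Noether identities and the trivial ones do. Second, every solution of $S_0$ extends to a solution of $S$. Indeed, at each order in $\alpha'$ one has to solve $\cL\Psi_n=J_n$, and gauge invariance gives $\cR^\dagger J_n=0$. By the proof above, these are the only conditions needed to solve for the Taylor coefficients of $\Psi_n$.

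\subsection{Solutions with poles in both $u$ and $\tilde u$}

By a \emph{closed shift} we mean a transformation $\delta B_{\mu\nu}=\omega_{\mu\nu}$, where $\omega$ is an identically closed two-form built from the fields, with no leg along $y$.

\begin{lemma}
\label{L3}
Let $\Delta^I\in\cB_{12}$ satisfy $e^{2d}\cL\Delta\in\cB_1+\cB_2$. Then $\Delta$ is the sum of an element of $\cB_1$, an element of $\cB_2$, a gauge transformation and a closed shift. The last two have coefficients in $\cA_{12}$.
\end{lemma}

\begin{proof}
We have to solve $\cL\Delta=0$ in $\cN=\cB_{12}/(\cB_1+\cB_2)$.

\emph{Step 1: reduction to coordinate poles.} Let $\cP=\cB_1/\cB$ be the space of polar parts in $u$. Each of its elements is annihilated by a power of $u$. By (\ref{utilde}), inverting $\tilde u$ on $\cP$ is then the same as inverting $pq$, and $\cN=\cP[1/pq]/\cP$. We have an exact sequence, compatible with derivatives,
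\begin{equation}
0\to\cN_p\to\cN\to\cN_q\to0\,,\qquad\cN_p=\cP[1/p]/\cP\,,\quad\cN_q=\cP[1/pq]/\cP[1/p]\,.
\label{seq}
\end{equation}
We first solve the equation in $\cN_r$, for $r=p$ or $r=q$.

The elements of $\cN_r$ are sums of terms $fu^{-1-i}r^{-1-j}$ with $i,j\geq0$. We filter them by the degree $i+j$. The leading coefficients lie in $\cC=\cB/(u,p)$ for $r=p$, and in $\cC=\cB[1/p]/(u,q)$ for $r=q$. By lemma \ref{L2}, $\cC$ is smooth and integral at each derivative order. We represent $(-1)^{i+j}i!\,j!\,u^{-1-i}r^{-1-j}$ by the monomial $\zeta_1^i\zeta_2^j$. On leading terms $\partial_\mu$ then acts as multiplication by
\begin{equation}
k_\mu=\zeta_1\,\partial_\mu u+\zeta_2\,\partial_\mu r\,.
\end{equation}
The leading term of a solution thus satisfies (\ref{symbol}) over $Q=\cC[\zeta_1,\zeta_2]$. Note that $\partial_\mu u$ and $\partial_\mu r$ are free variables in $\cC$, so $k^2\neq0$.

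\emph{Step 2: lowering the degree.} Where $\zeta\neq0$, the vectors $\kappa$ and $\bar\kappa$ each have $D-1$ components that are independent coordinates. By lemma \ref{L1}, the only possible nonzero associated prime of $U$ is $(\zeta_1,\zeta_2)$. It contains no nonzero element of $\cC$, so we may compute the torsion over the fraction field of $\cC$.

There we can choose two bases in which $\kappa$ and $\bar\kappa$ both read $(\zeta_1,\zeta_2,0,\dots,0)$. The quotient of the free module by either vector is the ideal $\mathfrak m=(\zeta_1,\zeta_2)$ plus a free module, and $U$ is the tensor product of the two quotients. Its torsion is the kernel of the multiplication $\mathfrak m\otimes\mathfrak m\to\mathfrak m^2$. This kernel is one-dimensional and is spanned by $\zeta_1\otimes\zeta_2-\zeta_2\otimes\zeta_1$. In $U$ it has degree zero, and it corresponds to
\begin{equation}
e_{MN}=f\,(\dd u\wedge\dd r)(v_M,\bar v_N)\,,\qquad\chi=0\,.
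\end{equation}
The entries that multiply $f$ have no common zero in codimension one, so $f\in\cC$.

A leading term of positive degree is therefore of the form (\ref{gauge}). We remove it by a gauge transformation, using $\cL\cR\approx0$. After finitely many steps the solution is a shift of $B$ by
\begin{equation}
\omega=f\,\dd\ln u\wedge\dd\ln r\,.
\end{equation}

\emph{Step 3: $f$ is constant.} On shell, $\cL$ annihilates the shift of $B$ by any closed two-form. On a general shift it therefore acts as a first-order operator on $\dd\omega$, with regular coefficients. By (\ref{symbol}), the symbol of this operator sends $\Omega=k\wedge\omega$ to $\Omega(k^\sharp,v_M,\bar v_N)$, where $k^\sharp=G^{-1}k$. In our case $\dd\omega=\dd f\wedge\dd u\wedge\dd r/(ur)$ has degree zero, and the coefficient of $\zeta_1$ in $\cL\Delta=0$ gives
\begin{equation}
(\dd f\wedge\dd u\wedge\dd r)(\dd u^\sharp,v_M,\bar v_N)=0\quad\text{in }\cC\,.
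\label{df}
\end{equation}
Take $M\neq N$, both different from $y$ and $z$. The matrix $G^{\mu\nu}$ has rank at least $D-3\geq3$, so for generic $\dd u$ the $x^\mu$ components of the three vectors are independent. Then (\ref{df}) reads $t^\mu\partial_\mu f=0$. The vector $t$ is generically nonzero, depends only on $K,\partial u,\partial r$, and annihilates $u$ and $r$.

Suppose that $f$ involves derivatives up to order $m\geq1$. Its differential along the $m$-th fiber is an element of $\cM_m$. The terms of order $m+1$ in $t^\mu\partial_\mu f$ are $t\cdot k$ times this element. By (\ref{inj}) the element vanishes, so $f$ does not depend on the $m$-th derivatives. By descent, $f$ is a function of the components of $K$ other than $u$ and $r$. Their first derivatives are free and do not occur in $t$. Hence $f$ is constant.

\emph{Step 4: the remaining solutions are closed shifts.} Consider the closed forms
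\begin{equation}
\begin{aligned}
\omega_1&=\dd\ln u\wedge\dd\ln\tilde u\,,\\
\omega_2&=\dd\ln\frac pq\wedge\dd\ln\frac{\tilde u}{u}
=\frac{(q\,\dd p-p\,\dd q)\wedge\dd\ln(uw)-2\,\dd p\wedge\dd q}{w\tilde u}\,.
\end{aligned}
\end{equation}
Both have coefficients in $\cA_{12}$. Expanding $\ln\tilde u$ in powers of $u$, we find that their classes in $\cN$ are $\dd\ln u\wedge\dd\ln(pq)$ and $\dd\ln u\wedge\dd\ln(p/q)$. So $\frac12(\omega_1\pm\omega_2)$ represent the two forms $\dd\ln u\wedge\dd\ln r$.

Given a solution in $\cN$, we now subtract a gauge transformation and a closed shift to cancel its image in $\cN_q$. By (\ref{seq}) the remainder is a solution in $\cN_p$, which we cancel in the same way.
\end{proof}

\subsection{The off-shell splitting}

A \emph{trivial transformation} is one of the form $\delta\Psi=\mu\cE$, with $\mu$ a skew-adjoint differential operator. We call a transformation \emph{gauge-like} if it is the sum of a gauge transformation, a trivial transformation and a closed shift, all with coefficients in $\cA_{12}$. By lemma \ref{L2}(b), $Y^\dagger(1)$ is gauge-like whenever $Y\cE=0$.

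\begin{lemma}
\label{L4}
Let $\Delta^I\in\cA_{12}$ satisfy $\int\Delta\cdot\cE=W_1+W_2$, where $W_j=\int e^{-2d}L_j$ and $L_j\in\cA_j$. Then $\Delta=\Delta_1+\Delta_2+\Sigma$, with $\Delta_j^I\in\cA_j$ and $\Sigma$ gauge-like.
\end{lemma}

\begin{proof}
Varying the hypothesis gives
\begin{equation}
\cL\Delta+\Delta'^\dagger\cE=\frac{\delta W_1}{\delta\Psi}+\frac{\delta W_2}{\delta\Psi}\,,
\label{EL}
\end{equation}
where $\Delta'$ is the linearization of $\Delta$. Lemma \ref{L3} applies. After subtracting the four terms that it provides and adjusting $W_1$ and $W_2$, we may assume that $\Delta=\mu\cE$ for some operator $\mu$.

The dilaton component of (\ref{EL}) now reads
\begin{equation}
Y\cE=r_1+r_2\,,\qquad Y=\cL_d\circ\mu+(\Delta'_d)^\dagger\,,\qquad r_j=\delta W_j/\delta d\,.
\end{equation}
Here $\cL_d$ is the linearization of $\cE_d$, and $\Delta'_d$ is the linearization of $\Delta$ with respect to $d$. Since $r_1\approx-r_2$, (\ref{Hartogs}) gives a regular $r_0$ such that $r_1=r_0+Y_1\cE$ and $r_2=-r_0+Y_2\cE$, where $Y_j$ has coefficients in $\cA_j$. Then $(Y-Y_1-Y_2)\cE=0$, and $\Sigma_0=(Y-Y_1-Y_2)^\dagger(1)$ is gauge-like.

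A constant shift of $d$ leaves $\Delta$ unchanged and rescales $\cE$. Thus $\Delta'_d(1)=0$ and, by self-adjointness, $\cL_d^\dagger(1)=-2\cE$. It follows that $Y^\dagger(1)=-2\mu^\dagger\cE$, and
\begin{equation}
\Delta=(\mu-\mu^\dagger)\cE-\tfrac12\Sigma_0-\tfrac12Y_1^\dagger(1)-\tfrac12Y_2^\dagger(1)\,.
\end{equation}
This has the required form.
\end{proof}

\section{Cancellation of the divergences to all orders}

We can now prove the theorem. All the operations below preserve the counting of derivatives.

\subsection{Symmetries of the corrected action}

Every gauge-like transformation is the $\alpha'\to0$ limit of an infinitesimal symmetry of $S$. For the gauge part we use the gauge symmetry of $S$ with the same parameters. In the trivial part we replace $\cE$ by $\delta S/\delta\Psi$. A closed shift is already a symmetry, since $S$ depends on $B$ only through $H$. The maps $T$ and $\rho$ preserve the class of gauge-like transformations, because they are symmetries of $S_0$ and commute with shifts of $B_{\mu\nu}$.

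If the transformation is even under $\rho$, we can choose its extension to be even. The extension then maps product solutions to product solutions. Indeed, $E_{\mu y}$ and $E_{y\mu}$ remain zero by parity, and none of the three parts changes a constant $E_{yy}$ on a solution. These statements survive any $\rho$-even redefinition that maps products to products.

We can also assume that $\hat T$ is an involution. The map $\hat T^2=1+O(\alpha')$ has powers $(\hat T^2)^j$ which are polynomial in $j$ at each order in $\alpha'$. For positive integers $j$ they preserve $S$ and the product solutions, and they commute with $\hat T$ and $\rho$. The same then holds for $j=-\frac12$, and we replace $\hat T$ by $\hat T\circ(\hat T^2)^{-1/2}$. This does not lower the order at which the corrections to $T$ begin.

\subsection{The induction}

Suppose that we have made a $\rho$-even redefinition with coefficients in $\cA_1$, which maps products to products. Suppose also that in the new variables $S_j$ is regular and $T$-invariant for $j<n$, and that (T1) and (T2) hold with an involution
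\begin{equation}
\hat T=T\circ\big(1+\alpha'^n\Delta+O(\alpha'^{n+1})\big)\,,\qquad\Delta^I\in\cA_{12}\,.
\end{equation}
For $n=1$ this is our hypothesis. At order $\alpha'^n$, the relations $S\circ\hat T=S$ and $\hat T^2=1$ give
\begin{equation}
\int\Delta\cdot\cE=S_n-S_n\circ T\,,\qquad T_*\Delta=-\Delta\,,
\label{ordern}
\end{equation}
where $T_*$ denotes conjugation by $T$.

We apply lemma \ref{L4}. Since $T_*$ exchanges $\cA_1$ and $\cA_2$, we can antisymmetrize the splitting under $T_*$ and average it over $\rho$. This gives
\begin{equation}
\Delta=X-T_*X+\Sigma\,,\qquad X^I\in\cA_1\,,
\label{split}
\end{equation}
where $\Sigma$ is gauge-like and both $X$ and $\Sigma$ are even under $\rho$.

Next we arrange that $X$ preserves products. Its components along $K_{\mu y}$ and $K_{y\mu}$ vanish on products by parity, so only $X^w$ needs attention. Take a product solution of $S_0$ with $u\neq0$. It extends to a product solution of $S$, and (T2) implies that $\Delta^w$ vanishes on it. So does $\Sigma^w$. Since $T$ sends $w$ to $1/w$, we have $(T_*X)^w=-X^w$ on products. Equation (\ref{split}) then shows that $X^w$ vanishes on all such solutions.

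By lemma \ref{L2}(a) in $D$ dimensions, a function that vanishes on all these solutions is a combination of the field equations. So on products $X^w=\nu\,\cE_{(D)}$, where $\cE_{(D)}$ are the equations for $\Psi_{(D)}=(K_{\mu\nu},d)$ and $\nu$ is a differential operator. We extend $\nu$ to a $\rho$-even operator with coefficients in $e^{2d}\cA_1$, and we add to $X$ the trivial transformation
\begin{equation}
\delta w=-\nu\,\cE_{(D)}\,,\qquad\delta\Psi_{(D)}=\nu^\dagger\cE_w\,.
\end{equation}
Now $X$ preserves products off shell, and (\ref{split}) holds with a new gauge-like $\Sigma$.

We make the redefinition $F^{(n)}=1-\alpha'^nX$. It replaces $S_n$ by $S_n'=S_n-\int X\cdot\cE$. From (\ref{ordern}) and (\ref{split}),
\begin{equation}
S'_n-S'_n\circ T=\int(\Delta-X+T_*X)\cdot\cE=\int\Sigma\cdot\cE=0\,.
\end{equation}
Thus $S_n'$ is $T$-invariant and has coefficients in $\cA_1$. By the argument following (\ref{dil}), it is regular.

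In the new variables the duality map is
\begin{equation}
(F^{(n)})^{-1}\circ\hat T\circ F^{(n)}=T\circ\big(1+\alpha'^n\Sigma+O(\alpha'^{n+1})\big)\,.
\end{equation}
We compose it with the flow, for time $-\alpha'^n$, of the symmetry that extends $\Sigma$, and we make it an involution again. Its corrections now begin at order $\alpha'^{n+1}$, which closes the induction.

The composition $F^{(1)}\circ F^{(2)}\circ\cdots$ is well defined order by order and preserves products. Its restriction to products is a $D$-dimensional redefinition $F$ with coefficients in $\cA[1/u]$. The action $S\circ F$ is the restriction of a regular action, so it is regular.

\subsection{Gauge transformations}

We now work in $D$ dimensions. The action $S\circ F$ obeys Noether identities
\begin{equation}
\Big(\sum_j\alpha'^j\cR_j\Big)^{\!\dagger}\,\frac{\delta(S\circ F)}{\delta\Psi}=0\,,\qquad\cR_0=\cR\,,
\label{Noether}
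\end{equation}
with coefficients in $\cA[1/u]$. Suppose that $\cR_j$ is regular for $j<n$. Then (\ref{Noether}) shows that $\cR_n^\dagger\cE$ is regular. It vanishes on shell for $u\neq0$, and $\cB$ is an integral domain. Hence $\cR_n^\dagger\cE=\cR_n'^\dagger\cE$ for a regular operator $\cR'_n$.

The difference $(\cR_n-\cR'_n)^\dagger$ is an identity of $S_0$, so it extends to an identity of $S\circ F$. Subtracting $\alpha'^n$ times this extension from (\ref{Noether}) replaces $\cR_n$ by $\cR_n'$. By induction all the generators can be made regular. This completes the proof of the theorem.

\section{Discussion: The rescaled limit and the Metsaev-Tseytlin action}

Section 3 also determines what happens if the expansion (\ref{NR}) is left uncorrected. We write the variation of the two-derivative action at fixed $d$ as
\begin{equation}
\delta S_0=-\int e^{-2d}\,\cG^{a\bar b}\,\delta E(v_a,\bar v_{\bar b})\,.
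\end{equation}
The $\cG^{a\bar b}$ are the components of the generalized Ricci tensor, and they are finite. In the limit, $\cG^{-\bar+}$ gives the Poisson equation, while the other components follow from $S_0^{NR}$ \cite{NSNS,NRDFT,KS}. Undoing (\ref{redef}), and using $\Theta^-(\bar v_-)=c^2A_-$ and $\Theta^+(v_+)=c^2\bar A_+$, we find that the four-derivative part of (\ref{BdR}) is
\begin{equation}
\frac{c^2}4\int e^{-2d}\Big(a_-\ip{A_a}{A_-}\,\cG^{a\bar-}+a_+\ip{\bar A_+}{\bar A_{\bar b}}\,\cG^{+\bar b}\Big)+O(c^0)\,.
\label{div}
\end{equation}

The rescaling $\alpha'=\alpha'_{NR}/c^2$ keeps only the term displayed in (\ref{div}). This term does not involve $\cG^{-\bar+}$, so a finite redefinition of the Newton-Cartan fields removes it. At first order, the rescaled limit of (\ref{BdR}) is therefore equivalent to the two-derivative theory. This agrees with the finding of \cite{Trivial} that the GS transformation can be trivialized in that limit. The Lagrangian of \cite{Lescano} was obtained by an identification made after the limit, and we have not compared it with (\ref{div}) term by term.

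The Metsaev-Tseytlin action differs from (\ref{BdR}) by a local redefinition. Composing that redefinition with (\ref{redef}) cancels all its divergences and leads again to (\ref{SNR}). This gives the NR limit sought in \cite{Lescano} and confirms the expectation of \cite{Curv}, without rescaling $\alpha'$.

\section{Conclusions and outlook}

We have shown that the NR limit of the tree-level NS-NS action can be taken at fixed $\alpha'$, once the expansion of the fields is corrected. At four derivatives the corrected expansion is (\ref{redef}), the action is (\ref{SNR}), and the GS transformations are (\ref{GS}). At higher orders finiteness follows from T-duality on a single circle, in the form (T1) and (T2).

The all-order statement is an existence theorem for formal series in $\alpha'$. It is local, it uses a choice of the coordinate $z$, and its diffeomorphisms are in general deformed, as they are in \cite{HMP}. We have proved that the gauge transformations are finite at all orders. We have shown that they preserve the locus $u=0$ only for the first-order scheme of section 3. At higher orders, the action restricted to $u=0$ is therefore known to be invariant only up to a term proportional to the corrected Poisson equation. This equation already has to be imposed separately at two derivatives.

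\subsection{Outlook}

\begin{itemize}
\item {\bf A covariant scheme at higher orders.} It would be useful to know whether $F$ can always be chosen so that $u=0$ is gauge invariant. On the worldsheet, $u$ corresponds to the coupling that deforms the NR string towards the relativistic one \cite{Yan}.
\item {\bf Other sectors.} Beyond T-duality, the proof uses only the regularity of the leading action, its symbol and the scaling with the dilaton. The Yang-Mills and fermionic sectors have a finite leading action \cite{KS}, so they are natural next cases.
\item {\bf Background independent DFT.} We have extended the action across the simplest non-Riemannian locus. A version of the argument with several circles might extend it to all generalized metrics, which would be a step towards a background independent DFT at all orders.
\end{itemize}

\end{document}
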